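\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\curv}{\mathrm{curv}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CS}{\mathbb{CS}}

\title{String Connections from Murray's Exact Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Waldorf's theorem that every string structure admits a
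string connection, and that the string connections on it form an affine space.
We keep the original definitions and allow any bundle 2-gerbe in place of the
Chern-Simons 2-gerbe. A connection is obtained from arbitrary choices in four
correction steps, and the vector space underlying the affine space is found by
solving five linear equations. The only tool is Murray's exact sequence of
differential forms, whose proof is included.

\medskip\noindent\footnotesize
\textbf{Keywords}: string structure, string connection, bundle 2-gerbe.\\
\textbf{MSC classification}: 53C08, 57R15.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The setting of this note is a principal $\mathrm{Spin}(n)$-bundle $P$ with
connection over a smooth manifold $M$. In Waldorf's formulation \cite{Wal13}, a
\emph{string structure} on $P$ is a trivialization of the Chern-Simons 2-gerbe
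of Carey et al.\ \cite{CJMSW}, and a \emph{string connection} is a compatible
connection on that trivialization. We reprove the main theorem of \cite{Wal13},
which has two parts:
\begin{itemize}
\item String connections exist on every string structure.
\item The string connections on a fixed string structure form an affine space,
over a vector space given explicitly in terms of differential forms.
\end{itemize}
The theorem settles, in this framework, a conjecture of Stolz and Teichner
\cite{ST04}. Its general version for bundle 2-gerbes has recently been used to
produce connections on non-abelian bundle gerbes \cite{Wal26}.

The existence proof in \cite{Wal13} is indirect. Firstly, the classification of
bundle 2-gerbes with connection by Deligne cohomology \cite{Joh03} yields
\emph{some} trivialization with a compatible connection. Secondly, the 2-stack
property of bundle gerbes \cite{Ste00} and their duality theory show that any
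two trivializations differ, up to isomorphism, by a bundle gerbe over $M$.
Thirdly, the connection is twisted by that gerbe and carried along a 1-morphism
to the given trivialization. The affine structure is then established by a
separate diagram chase \cite[Sections 6.5 and 6.6]{Wal13}.

Our proof never leaves the given trivialization. We choose connections on its
circle bundles at random and measure by a differential form how each required
condition fails. The axioms of a trivialization say that these forms are
cocycles in Murray's complex, so they can be removed one after the other.
Characteristic classes, Deligne cohomology, descent for gerbes, dual gerbes and
morphisms between trivializations all drop out.

The method of correcting a connection by a coboundary is not ours. The exact
sequence and the existence of connections on bundle gerbes (our Step 1) are due
to Murray \cite{Mur96}. Step 2, and the 2-form $F$ below, occur in Stevenson's
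thesis \cite{Ste00} and in the proof of \cite[Lemma 5.2.4]{Wal13}. Morphisms of
gerbes with no condition on their curvature are studied by Bunk \cite{Bun17}.
The closest earlier argument is Stevenson's proof that bundle 2-gerbes themselves
admit connections \cite[Proposition 10.1]{Ste00}, \cite[Section 8]{Ste04}, for
which Roberts and Vozzo have a simpler counterpart in their rigid model
\cite{RV22}. For \v Cech cocycles, such arguments are the usual use of the
fineness of the sheaves of forms. Our contribution is to run the method on a
given trivialization, with all its auxiliary coverings left as they are, and to
obtain the affine structure in the same way.

Section~\ref{sec:summary} states the theorem and Section~\ref{sec:defs} collects
the definitions. The proof occupies Section~\ref{sec:proof}, apart from two
elementary lemmata that are verified in Section~\ref{sec:tech}.

\section{Summary of the Results}
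\label{sec:summary}

Let $P$ be a principal $\mathrm{Spin}(n)$-bundle over $M$, with $n=3$ or $n>4$.
It has an associated bundle 2-gerbe $\CS_P$, and a connection $A$ on $P$ gives a
connection $\nabla_A$ on $\CS_P$ \cite[Sections 2.1 and 3.1]{Wal13}. These
objects are needed only to state the theorem; nothing about their construction
enters the proof.

\begin{definition}[{\cite[Definitions 1.1.5 and 1.2.2]{Wal13}}]
\emph{String structures} on $P$ are the trivializations $\T$ of $\CS_P$.
\emph{String connections} for $(\T,A)$ are the connections on $\T$ compatible
with $\nabla_A$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.3.4]{Wal13}}]
\label{thm:main}
For every string structure $\T$ and every connection $A$ on $P$, the string
connections for $(\T,A)$ form a non-empty affine space.
\end{theorem}

We prove this for every trivialization of every bundle 2-gerbe with connection.
Existence is Proposition~\ref{prop:ex}, and the affine structure is
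Proposition~\ref{prop:aff}; Theorem~\ref{thm:main} is the special case of
$(\CS_P,\nabla_A)$. Together with Remark~\ref{rem:compare}, these results recover
\cite[Propositions 3.3.1 and 3.3.4]{Wal13} in full.

\section{Bundle 2-Gerbes and their Trivializations}
\label{sec:defs}

We fix the notation and recall the definitions used in \cite{Wal13}.

\subsection{Background on Bundle Gerbes}
\label{sec:gerbes}

Manifolds are finite-dimensional and paracompact. \emph{Covering} means
surjective submersion, and \emph{bundle} means principal $\mathrm{U}(1)$-bundle.
Connections are normalized so that adding a real 1-form $e$ adds $\dd e$ to the
curvature. We indicate pullbacks by arguments or subscripts. For instance, if
$Z\to X$ is a covering with fibre powers $Z^{[r]}$ and $\eta$ is a form on
$Z^{[2]}$, then $\eta(z_1,z_3)$ and $\eta_{13}$ both denote its pullback along
$(z_1,z_2,z_3)\mapsto(z_1,z_3)$. Evident pullbacks are omitted. We put
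\[
(\delta\eta)(z_0,\dots,z_r):=\sum_{j=0}^{r}(-1)^j\,
\eta(z_0,\dots,\widehat{z_j},\dots,z_r)
\qquad\text{for }\eta\in\Omega^k(Z^{[r]}),
\]
where $Z^{[0]}=X$, so that on $\Omega^k(X)$ the map $\delta$ is the pullback
to $Z$.

\begin{lemma}[Murray \cite{Mur96}]
\label{lem:murray}
For every covering $Z\to X$ and every $k$, the following sequence is exact:
\[
0\longrightarrow\Omega^k(X)\xrightarrow{\ \delta\ }\Omega^k(Z)
\xrightarrow{\ \delta\ }\Omega^k(Z^{[2]})
\xrightarrow{\ \delta\ }\Omega^k(Z^{[3]})\xrightarrow{\ \delta\ }\cdots
\]
\end{lemma}

The proof is in Section~\ref{sec:pfmurray}. In particular, an identity between
forms may be checked after pullback to any covering.

A \emph{bundle gerbe} $(W,L,m)$ over $X$ has a covering $W\to X$, a bundle $L$
over $W^{[2]}$, and an associative product
$m\colon L_{ww'}\otimes L_{w'w''}\to L_{ww''}$.

An \emph{isomorphism} $\cA=(Z,Q,\alpha)$ from $(W,L,m)$ to $(W',L',m')$ has a
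covering $(s,t)\colon Z\to W\times_X W'$, a bundle $Q$ over $Z$, and a bundle
isomorphism
$\alpha_{zz'}\colon L_{sz,sz'}\otimes Q_{z'}\to Q_z\otimes L'_{tz,tz'}$
over $Z\times_X Z$, subject to
\begin{equation}
\label{eq:iso}
(\id\otimes m')\circ(\alpha_{zz'}\otimes\id)\circ(\id\otimes\alpha_{z'z''})
=\alpha_{zz''}\circ(m\otimes\id).
\end{equation}

A \emph{transformation} $\beta\colon\cA_1\Rightarrow\cA_2$ has a covering
$V\to Z_1\times_{W\times_X W'}Z_2$ and a bundle isomorphism
$\beta_v\colon Q_1\to Q_2$ over $V$, subject to
\begin{equation}
\label{eq:trans}
\alpha_2\circ(\id\otimes\beta_{v'})=(\beta_v\otimes\id)\circ\alpha_1
\qquad\text{over }V\times_X V.
\end{equation}
Transformations that agree over a common covering are identified.

The operations on these objects are the following \cite[Section 1]{Wal07}.
\begin{enumerate}
\item Pullbacks and tensor products are formed componentwise, using fibre
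products of the coverings.
\item The composite $\cA'\circ\cA$ has the covering $Z\times_{W'}Z'$, the bundle
$Q\otimes Q'$ and the map $(\id\otimes\alpha')\circ(\alpha\otimes\id)$. The
identity isomorphism has the covering $W^{[2]}$, the bundle $L$, and a map of the
form $m^{-1}\circ m$.
\item The vertical composite $\beta'\bullet\beta$ composes the two bundle
isomorphisms. The horizontal composite $\beta'\circ\beta$ is their tensor
product, preceded and followed by the canonical identification $Q_z\cong Q_{z'}$
for points with equal source and equal target. This identification is obtained
from $\alpha_{zz'}$ by trivializing $L_{ww}$ and $L'_{w'w'}$ with $m$ and $m'$.
\item The identity transformations, the unit constraints, and the transformations
that interchange $\otimes$ and $\circ$ are built from the maps $m$ and $\alpha$,
their inverses, and permutations of tensor factors. We call them
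\emph{structural}.
\end{enumerate}

A \emph{connection} on $(W,L,m)$ is a pair $(C,\omega)$, where $\omega$ is a
connection on $L$ preserved by $m$, and $C\in\Omega^2(W)$ satisfies
$\curv(\omega)=\delta C$. Given such connections on the source and the target of
$\cA$, we call a connection $\kappa$ on $Q$ \emph{admissible} if $\alpha$
preserves connections. It is \emph{compatible} if it is admissible and
$\curv(\kappa)=C'(tz)-C(sz)$. A transformation is \emph{connection-preserving} if
its bundle isomorphism is.

\subsection{Trivializations and their Connections}
\label{sec:triv}

A \emph{bundle 2-gerbe} $\G=(Y,\cP,\cM,\mu)$ over $M$ has a covering
$\pi\colon Y\to M$, a bundle gerbe $\cP$ over $Y^{[2]}$, an isomorphism
$\cM\colon\cP_{12}\otimes\cP_{23}\to\cP_{13}$ over $Y^{[3]}$, and a transformation
\[
\mu\colon\cM_{134}\circ(\cM_{123}\otimes\id)\Rightarrow
\cM_{124}\circ(\id\otimes\cM_{234})
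\]
over $Y^{[4]}$, subject to a pentagon axiom. A \emph{connection} on $\G$ consists
of a connection on $\cP$, a compatible connection on $\cM$ for which $\mu$ is
connection-preserving, and a 3-form $B$ on $Y$ such that $\delta B$ is the
curvature of $\cP$. We will need neither the pentagon axiom nor $B$.

\begin{definition}[{\cite{Ste04}, \cite[Definitions 2.2.1 and 3.2.1]{Wal13}}]
A \emph{trivialization} $\T=(\cS,\cA,\sigma)$ of $\G$ has a bundle gerbe $\cS$
over $Y$, an isomorphism $\cA\colon\cP\otimes\cS_2\to\cS_1$ over $Y^{[2]}$, and a
transformation
\[
\sigma\colon\cA_{12}\circ(\id\otimes\cA_{23})\Rightarrow
\cA_{13}\circ(\cM\otimes\id)
\]
over $Y^{[3]}$, such that over $Y^{[4]}$
\begin{equation}
\label{eq:coh}
\mu\bullet\sigma_{134}\bullet\sigma_{123}=\sigma_{124}\bullet\sigma_{234}.
\end{equation}
Here structural transformations, and tensor products and horizontal composites
with identities, are not written. If $\G$ has a connection, a \emph{compatible
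connection} on $\T$ is a triple $(C,\omega,\kappa)$, where $(C,\omega)$ is a
connection on $\cS$, $\kappa$ is a compatible connection on $\cA$, and $\sigma$
is connection-preserving.
\end{definition}

From now on we write $\cS=(W,L,m)$, with covering $q\colon W\to Y$, and
$\cA=(Z,Q,\alpha)$. If $R\to Y^{[2]}$ is the covering of $\cP$, then $Z$ covers
$R\times_{Y^{[2]}}(W\times_M W)$. For $z\in Z$ over $(y_1,y_2)$, we let $sz$ and
$tz$ denote just the $W$-components of its source and target; they lie over $y_2$
and $y_1$, respectively. Since $R\to Y^{[2]}$ is a covering, so is
$(s,t)\colon Z\to W\times_M W$.

A point of the covering $V$ of $\sigma$, lying over $(y_1,y_2,y_3)$, determines
points $z_{ij}\in Z$ over $(y_i,y_j)$ with
\begin{equation}
\label{eq:points}
tz_{23}=sz_{12}\qquad\text{and}\qquad tz_{12}=tz_{13}.
\end{equation}
The first equation comes from the composition $\cA_{12}\circ(\id\otimes\cA_{23})$,
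and the second from the common target of the two sides of $\sigma$. Apart from
tensor factors that belong to $\cP$ and $\cM$, the bundle isomorphism of $\sigma$
has the form
\begin{equation}
\label{eq:sigma}
Q_{z_{23}}\otimes Q_{z_{12}}\longrightarrow L_{sz_{23},sz_{13}}\otimes Q_{z_{13}},
\end{equation}
where $L$ appears as the bundle of the identity isomorphism of $\cS_3$.

\section{Connections on Trivializations}
\label{sec:proof}

In this section $\G$ is a bundle 2-gerbe with connection, and $\T$ is a
trivialization of $\G$.

\subsection{Defects}

The \emph{defect} of an isomorphism $f\colon(Q,\kappa)\to(Q',\kappa')$ between
bundles with connection is the 1-form
\[
D(f):=f^*\kappa'-\kappa
\]
on their base. It commutes with pullback and is additive under composition and
tensor product. Adding 1-forms $e$ and $e'$ to $\kappa$ and $\kappa'$ adds $e'-e$
to $D(f)$. The next lemma, proved in Section~\ref{sec:pfdefect}, extends this to
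bundle gerbes.

\begin{lemma}
\label{lem:defect}
Consider bundle gerbes with connection over a manifold $X$, and isomorphisms with
admissible connections between them.
\begin{enumerate}
\item[(a)] For an isomorphism $\cA$, the 2-form $C'(tz)-C(sz)-\curv(\kappa)$
descends to a form $F(\cA)\in\Omega^2(X)$. For a transformation $\beta$, the
defect of $\beta_v$ descends to a form $D(\beta)\in\Omega^1(X)$.
\item[(b)] Identities, pullbacks, tensor products and composites of isomorphisms
inherit admissible connections. Both $F$ and $D$ commute with pullback and are
additive under tensor products and all compositions. Moreover, $F$ vanishes on
identity isomorphisms and $D$ on structural transformations.
\item[(c)] If $\beta\colon\cA_1\Rightarrow\cA_2$ has $D(\beta)=0$, then
$F(\cA_1)=F(\cA_2)$.
\end{enumerate}
\end{lemma}

Thus an admissible connection is compatible if and only if $F(\cA)=0$, and
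$\beta$ is connection-preserving if and only if $D(\beta)=0$. For the given
connection on $\G$ we have $F(\cM)=0$ and $D(\mu)=0$.

\subsection{Existence of Compatible Connections}

\begin{proposition}
\label{prop:ex}
The trivialization $\T$ admits a compatible connection.
\end{proposition}

\begin{proof}
We remove $D(m)$, $D(\alpha)$, $D(\sigma)$ and $F(\cA)$, in this order. Each step
uses Lemma~\ref{lem:murray} for the covering named in its heading.

\medskip\noindent\emph{Step 1: the covering $W\to Y$.}
Let $\omega$ be any connection on $L$. The associativity of $m$ gives
$D(m)_{123}+D(m)_{134}=D(m)_{234}+D(m)_{124}$, that is, $\delta D(m)=0$. Write
$D(m)=\delta a$. Adding $a$ to $\omega$ changes $D(m)$ by
$a_{13}-a_{12}-a_{23}=-\delta a$, so afterwards $m$ preserves $\omega$. Then
$\delta\,\curv(\omega)=0$, and we choose $C$ with $\delta C=\curv(\omega)$. Now
the source and the target of $\cA$ have connections.

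\medskip\noindent\emph{Step 2: the covering $Z\to Y^{[2]}$.}
Let $\kappa$ be any connection on $Q$. The gerbe products in \eqref{eq:iso} have
no defect, so \eqref{eq:iso} gives $D(\alpha)_{12}+D(\alpha)_{23}=D(\alpha)_{13}$,
that is, $\delta D(\alpha)=0$. Write $D(\alpha)=\delta\epsilon$. Adding
$\epsilon$ to $\kappa$ changes $D(\alpha)$ by
$\epsilon(z)-\epsilon(z')=-\delta\epsilon$, so afterwards $\kappa$ is admissible.

\medskip\noindent\emph{Step 3: the covering $Y\to M$, for 1-forms.}
Lemma~\ref{lem:defect} now provides $D(\sigma)\in\Omega^1(Y^{[3]})$. Applying $D$
to \eqref{eq:coh} and using $D(\mu)=0$, we get
\[
D(\sigma)_{134}+D(\sigma)_{123}=D(\sigma)_{124}+D(\sigma)_{234},
\]
that is, $\delta D(\sigma)=0$. Write $D(\sigma)=\delta e$ with
$e\in\Omega^1(Y^{[2]})$, and add the pullback of $e$ to $\kappa$. A form pulled
back from $Y^{[2]}$ does not change $D(\alpha)$, so $\kappa$ stays admissible. By
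\eqref{eq:sigma}, $D(\sigma)$ changes by $e_{13}-e_{12}-e_{23}=-\delta e$. So
afterwards $\sigma$ is connection-preserving.

\medskip\noindent\emph{Step 4: the covering $Y\to M$, for 2-forms.}
Since $D(\sigma)=0$ and $F(\cM)=0$, parts (b) and (c) of Lemma~\ref{lem:defect}
give $F(\cA)_{12}+F(\cA)_{23}=F(\cA)_{13}$, that is, $\delta F(\cA)=0$. Write
$F(\cA)=\delta b$ with $b\in\Omega^2(Y)$, and add $q^*b$ to $C$. The equation
$\delta C=\curv(\omega)$ on $W\times_Y W$ still holds, and the defects $D(m)$,
$D(\alpha)$ and $D(\sigma)$ do not involve $C$. The form $F(\cA)$ changes by
$b_1-b_2=-\delta b$, so it becomes zero. Hence $(C,\omega,\kappa)$ is a
compatible connection on $\T$.
\end{proof}

\subsection{Classification of Compatible Connections}

We regard $W$ as a covering of $M$ via $\pi\circ q$, and put
\[
E_\T:=\big(\Omega^2(M)\oplus\Omega^1(W)\big)\big/
\big\{(\dd\chi,-q^*\pi^*\chi)\mid\chi\in\Omega^1(M)\big\}.
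\]

\begin{proposition}
\label{prop:aff}
The compatible connections on $\T$ form an affine space over $E_\T$. The class of
$(\psi,\lambda)$ acts by adding to $(C,\omega,\kappa)$ the triple
$\Phi(\psi,\lambda)=(c,a,\epsilon)$ given by
\[
c=\psi+\dd\lambda,\qquad a(w,w')=\lambda(w')-\lambda(w),\qquad
\epsilon(z)=\lambda(tz)-\lambda(sz).
\]
\end{proposition}

\begin{proof}
Let $(C,\omega,\kappa)$ be a compatible connection, which exists by
Proposition~\ref{prop:ex}. Any other choice of a 2-form on $W$ and of connections
on $L$ and $Q$ differs from it by a unique triple
$(c,a,\epsilon)\in\Omega^2(W)\oplus\Omega^1(W\times_Y W)\oplus\Omega^1(Z)$. The
connections on $\cP$ and $\cM$ are fixed, so the new choice is a compatible
connection if and only if
\begin{align}
a(w,w')+a(w',w'')&=a(w,w''),\label{eq:l1}\\
a(sz,sz')+\epsilon(z')&=\epsilon(z)+a(tz,tz'),\label{eq:l2}\\
\epsilon(z_{23})+\epsilon(z_{12})&=a(sz_{23},sz_{13})+\epsilon(z_{13}),
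\label{eq:l3}\\
\dd a(w,w')&=c(w')-c(w),\label{eq:l4}\\
\dd\epsilon(z)&=c(tz)-c(sz).\label{eq:l5}
\end{align}
The first three equations say that $m$, $\alpha$ and $\sigma$ preserve
connections, and the last two are the curvature conditions for $\cS$ and $\cA$.
They are linear, so the compatible connections form an affine space over the
vector space of solutions. It remains to compute that space.

\medskip\noindent\emph{Every $\Phi(\psi,\lambda)$ is a solution.}
Equations \eqref{eq:l1}, \eqref{eq:l4} and \eqref{eq:l5} are immediate. Both
sides of \eqref{eq:l2} equal $\lambda(tz')-\lambda(sz)$. By \eqref{eq:points},
both sides of \eqref{eq:l3} equal $\lambda(tz_{13})-\lambda(sz_{23})$.

\medskip\noindent\emph{Every solution $(c,a,\epsilon)$ lies in the image of
$\Phi$.} We use Lemma~\ref{lem:murray} repeatedly. By \eqref{eq:l1}, there is a
$\lambda\in\Omega^1(W)$ with $a(w,w')=\lambda(w')-\lambda(w)$. Subtracting
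$\Phi(0,\lambda)$, we may assume that $a=0$. Then \eqref{eq:l2} says that
$\epsilon$ descends to a form $e\in\Omega^1(Y^{[2]})$, and \eqref{eq:l3} says
that $\delta e=0$. So $e=\rho_1-\rho_2$ for some $\rho\in\Omega^1(Y)$.
Subtracting $\Phi(0,q^*\rho)$ keeps $a=0$ and makes $\epsilon=0$. Now
\eqref{eq:l5} reads $c(tz)=c(sz)$. As $Z$ covers $W\times_M W$, the form $c$
descends to some $\psi\in\Omega^2(M)$, and the solution is $\Phi(\psi,0)$.

\medskip\noindent\emph{The kernel of $\Phi$.}
If $\Phi(\psi,\lambda)=0$, then $\lambda(tz)=\lambda(sz)$. As before, this gives
$\lambda=-q^*\pi^*\chi$ for some $\chi\in\Omega^1(M)$, and then $c=0$ means
$\psi=\dd\chi$. Conversely, $\Phi$ vanishes on all such pairs. So $\Phi$ induces
an isomorphism from $E_\T$ onto the space of solutions.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
\label{rem:compare}
The vector space in \cite[Proposition 3.3.4]{Wal13} is
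\[
V_\T=\big(\Omega^2(M)\oplus\Omega^1(Y)\oplus\Omega^1(W)\big)\big/
\big\{(\dd\chi,\pi^*\chi+\nu,q^*\nu)\mid
\chi\in\Omega^1(M),\ \nu\in\Omega^1(Y)\big\}.
\]
The linear map $(\psi,\rho,\varphi)\mapsto(\psi,\varphi-q^*\rho)$ is surjective.
It takes the value $(\dd\chi,-q^*\pi^*\chi)$ exactly when $\psi=\dd\chi$ and
$\varphi=q^*\nu$ for $\nu:=\rho-\pi^*\chi$. Hence it induces an isomorphism
$V_\T\cong E_\T$. Substituting $\lambda=\varphi-q^*\rho$ into $\Phi$ gives the
action written out in \cite[Section 6.5]{Wal13}.
\end{remark}

\section{Technical Details}
\label{sec:tech}

\subsection{Lemma~\ref{lem:murray}: Murray's Sequence is Exact}
\label{sec:pfmurray}

The terms of $\delta\delta\eta$ cancel in pairs. Choose local sections
$u_i\colon U_i\to Z$ over an open cover of $X$, and a subordinate partition of
unity $(f_i)$. For $\eta\in\Omega^k(Z^{[r]})$ with $r\geq1$, define
\[
(h\eta)(z_1,\dots,z_{r-1}):=\sum_i f_i(x)\,\eta(u_i(x),z_1,\dots,z_{r-1}),
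\]
where $x\in X$ is the base point and each summand is extended by zero. In
$h\delta\eta$, the terms that omit $u_i(x)$ add up to $\sum_i f_i\,\eta=\eta$,
and the others add up to $-\delta h\eta$. So $h\delta+\delta h=\id$ for $r\geq1$,
and $h\delta=\id$ on $\Omega^k(X)$. This proves exactness. \qed

\subsection{Lemma~\ref{lem:defect}: Defects Descend and Add}
\label{sec:pfdefect}

(a) Since $\alpha$ preserves connections, its source and target have the same
curvature:
\[
C(sz')-C(sz)+\curv(\kappa)(z')=\curv(\kappa)(z)+C'(tz')-C'(tz).
\]
This says that $C'(tz)-C(sz)-\curv(\kappa)$ is annihilated by $\delta$ for the
covering $Z\to X$, so it descends by Lemma~\ref{lem:murray}. Since $\alpha_1$ and
$\alpha_2$ have no defect, \eqref{eq:trans} gives $D(\beta_{v'})=D(\beta_v)$ over
$V\times_X V$. So this form descends as well. The result does not depend on the
representative of $\beta$, because two representatives agree over a covering
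of $X$.

(b) We go through the list of operations in Section~\ref{sec:gerbes}. The map
$\alpha$ of an identity, pullback, tensor product or composite is built from the
given maps $m$ and $\alpha$. These preserve connections, so the inherited
connection is admissible. Compatibility of $F$ and $D$ with pullback is clear.

In a tensor product, the curvatures and the 2-forms $C$ add, hence so does $F$.
In a composite, the curvatures add and the 2-form of the middle gerbe cancels, so
$F$ adds again. The equation $F(\id)=0$ is the condition
$\curv(\omega)=\delta C$.

The bundle isomorphism of a tensor product or vertical composite of
transformations is the tensor product or composite of the two given ones, so the
defects add. In a horizontal composite, the additional identifications are built
from the maps $m$ and $\alpha$ and have no defect, so the defects add here too.
For the same reason, structural transformations have no defect.

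(c) Over $V$, the bundles $Q_1$ and $Q_2$ have the same curvature, and the points
of $Z_1$ and $Z_2$ have the same source and the same target. So $F(\cA_1)$ and
$F(\cA_2)$ have the same pullback to $V$. \qed

\begin{thebibliography}{CJMSW05}

\bibitem[Bun17]{Bun17}
S.~Bunk, \emph{Categorical structures on bundle gerbes and higher geometric
prequantisation}, PhD thesis, arXiv:1709.06174.

\bibitem[CJMSW05]{CJMSW}
A.~L.~Carey, S.~Johnson, M.~K.~Murray, D.~Stevenson and B.-L.~Wang,
\emph{Bundle gerbes for Chern-Simons and Wess-Zumino-Witten theories},
Commun. Math. Phys. 259 (2005), 577--613.

\bibitem[Joh03]{Joh03}
S.~Johnson, \emph{Constructions with bundle gerbes}, PhD thesis,
arXiv:math/0312175.

\bibitem[Mur96]{Mur96}
M.~K.~Murray, \emph{Bundle gerbes}, J. London Math. Soc. 54 (1996), 403--416.

\bibitem[RV22]{RV22}
D.~M.~Roberts and R.~F.~Vozzo, \emph{Rigid models for 2-gerbes I: Chern-Simons
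geometry}, arXiv:2209.05521.

\bibitem[Ste00]{Ste00}
D.~Stevenson, \emph{The geometry of bundle gerbes}, PhD thesis,
arXiv:math/0004117.

\bibitem[Ste04]{Ste04}
D.~Stevenson, \emph{Bundle 2-gerbes}, Proc. London Math. Soc. 88 (2004),
405--435.

\bibitem[ST04]{ST04}
S.~Stolz and P.~Teichner, \emph{What is an elliptic object?}, in: Topology,
geometry and quantum field theory, London Math. Soc. Lecture Note Ser. 308
(2004), 247--343.

\bibitem[Wal07]{Wal07}
K.~Waldorf, \emph{More morphisms between bundle gerbes}, Theory Appl. Categ. 18
(2007), 240--273.

\bibitem[Wal13]{Wal13}
K.~Waldorf, \emph{String connections and Chern-Simons theory}, Trans. Amer. Math.
Soc. 365 (2013), 4393--4432, arXiv:0906.0117.

\bibitem[Wal26]{Wal26}
K.~Waldorf, \emph{Adjusted connections on non-abelian bundle gerbes},
arXiv:2604.24513.

\end{thebibliography}

\end{document}
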